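\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Irrational Euler characteristic series of stable pairs on threefolds}
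\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the rationality conjecture of Li and Qin for Euler characteristics of Hilbert schemes of curves. On a threefold, the conjecture asserts that the generating series of the topological Euler characteristics of the stable pair spaces in a fixed curve class is a rational function. Toda proved this for Calabi--Yau threefolds. We show that it fails for blow-ups of $\PP^2$-bundles over $\PP^1$ at fourteen points, and that every smooth projective threefold has an iterated blow-up on which it fails. The irrationality comes from a zero of a local Euler factor, which we compute using invariants of $SL_2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}\label{main results}
Let $X$ be a smooth complex projective threefold and let $\beta\in H_2(X,\Z)$. The Hilbert scheme $I_n(X,\beta)$ parametrizes subschemes of dimension at most one with class $\beta$ and holomorphic Euler characteristic $n$. The space $P_n(X,\beta)$ of stable pairs \cite{PT1} parametrizes maps $\OO_X\to F$ with zero-dimensional cokernel, where $F$ is pure of dimension one, $[F]=\beta$ and $\chi(F)=n$. Write $e(\cdot)$ for the topological Euler characteristic. Stoppa and Thomas \cite{ST} proved, for every such $X$ and $\beta$, that
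\begin{equation}\label{ST}
Z(X,\beta):=\sum_n e(P_n(X,\beta))\,q^n=\frac{\sum_n e(I_n(X,\beta))\,q^n}{\sum_n e(I_n(X,0))\,q^n}.
\end{equation}
Li and Qin \cite{LQ} conjectured that, on any smooth projective variety, the quotient on the right is the Laurent expansion of a rational function, and that this function is invariant under $q\mapsto q^{-1}$ when $K_X=0$. Toda \cite{Toda1,Toda2} proved both statements for Calabi--Yau threefolds. We show that rationality fails for general threefolds.

Let $X^0_{a,b}$ be the $\PP^2$-bundle over $\PP^1$ which completes the total space of $\OO(-a)\oplus\OO(-b)$. Denote the zero section by $C$ and the fibre coordinates by $x,y$. In one fibre take the cuspidal cubic $Y_0=\{y^2=x^3\}$, and in two other fibres take the lines $Y_1,Y_2$ given by $y=0$. Let $X_{a,b}$ be the blow-up of $X^0_{a,b}$ at ten points of $Y_0$, two points of $Y_1$ and two points of $Y_2$, none of them on $C$. Let $\beta$ be the class of the proper transform of
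\[10\,C+Y_0+Y_1+Y_2 .\]
In \S\ref{irrationality} we prove:

\begin{theoremletter}\label{A}
There is an integer $k_0$ with the following property. For every $k\geq k_0$, the series $Z(X_{k+2m,\,k+3m},\beta)$ is a rational function of $q$ for at most $22$ integers $m\geq0$. In particular, the Li--Qin conjecture is false.
\end{theoremletter}

The proof isolates the stable pairs whose support is, generically along $C$, a family of cusps $y^2=fx^3$ truncated to length ten. Integrating over the rational section $f$ gives, up to a nonzero factor, the coefficient of $z^k$ in
\[V(z)^2\,W(z)^{-1}.\]
Here $W$ is the local factor at an ordinary point of $C$, and $V$ is the local factor at a point where a line is attached. The exponent $-1$ is the Euler characteristic of $\PP^1$ minus three points. Both factors are rational in $q$ and $z$, but the numerator of $W$ contains a quartic in $z$ with no root in $\Q(q)$. Exactly one of its four roots contributes to the coefficient of $z^k$ for large $k$. Varying $m$ prevents the remaining pairs from cancelling this contribution.

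The calculation only involves a neighborhood of $C$, and such a neighborhood can be produced by blowing up any threefold. This gives our second result, also proved in \S\ref{irrationality}.

\begin{theoremletter}\label{B}
For every smooth projective threefold $X$ there are a composition $X'\to X$ of blow-ups at points and smooth rational curves, and a class $\beta\in H_2(X',\Z)$, such that $Z(X',\beta)$ is not a rational function.
\end{theoremletter}

We do not compute the whole series in these examples, nor do we give a value for $k_0$. The rest of the introduction recalls where the conjecture comes from and what was known about it.

\subsection{Euler characteristics and curve counting}
The conjecture is modeled on the prediction of Maulik, Nekrasov, Okounkov and Pandharipande \cite{MNOP} that reduced Donaldson--Thomas series are rational. On a Calabi--Yau threefold the virtual counts are weighted Euler characteristics \cite{Behrend}, and similar wall-crossing arguments prove rationality with the weight \cite{Bridgeland} and without it \cite{Toda1,Toda2}. On other threefolds the two kinds of invariants are different, and our theorems say nothing about the virtual ones.

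The identity \eqref{ST} holds on every threefold because it only requires crossing a wall defined by zero-dimensional sheaves, which are unchanged by tensoring with $K_X$. The proof of rationality also crosses walls defined by one-dimensional sheaves, and it uses the Calabi--Yau condition there. Theorem \ref{B} shows that the condition cannot be dropped, even within the birational class of a Calabi--Yau threefold.

\subsection{Previous work on rationality}
The following results are the closest to ours.
\begin{enumerate}
\item[(a)] Li and Qin \cite{LQ} studied the series for the fibre class of a Zariski locally trivial family of curves.
\item[(b)] Pandharipande and Thomas \cite{PT2} proved rationality for irreducible classes on Calabi--Yau threefolds, before the general results of Toda and Bridgeland. Bejleri, Ranganathan and Vakil \cite{BRV} proved that the motivic Hilbert zeta function of any reduced curve is rational.
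\item[(c)] Monavari \cite{Monavari} described the stable pairs on a sum of two line bundles over a curve which are fixed by the two-dimensional fibrewise torus. For each transverse partition, the series of their Euler characteristics is a power of a hook length product, up to a monomial.
\end{enumerate}
To our knowledge the conjecture had remained open for general threefolds. Our examples differ from (c) by the three attached curves. The cusp reduces the torus to a one-dimensional subgroup, and the lines make the exponent of $W$ negative.

Several of our techniques are borrowed. Combining a fibrewise torus action with an Euler product over a base curve is the method of Bryan and Kool \cite{BK}. The arrays counted in \S\ref{WV} are a variant of the cylindric partitions of Gessel and Krattenthaler \cite{GK}, and we cut them into interlacing diagonals as in Okounkov and Reshetikhin \cite{OR}. It is classical that extracting a diagonal from a rational function of two variables yields an algebraic function which need not be rational; see Furstenberg \cite{Furstenberg}.

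\subsection*{Outline}
Section \ref{sect:2} describes the stable pairs supported on our cycles and constructs the threefolds. Section \ref{sect:3} writes part of the generating series as an Euler product and deduces Theorems \ref{A} and \ref{B}. The local factors are evaluated in Section \ref{sect:4}.

\section{The moduli theory of stable pairs on a fixed cycle}\label{sect:2}
For an effective one-cycle $\gamma$ on $X$, let $Z(X,\gamma)$ be the part of $Z(X,[\gamma])$ contributed by the pairs whose sheaf has fundamental cycle $\gamma$.

\subsection{Euler Calculus}
We write $\int\cdot\;de$ for integration with respect to the Euler characteristic. It satisfies Fubini's theorem for constructible maps, and a constructible set with a $\C^*$-action has the same Euler characteristic as its fixed locus. Every map used below is defined in families once the base has been stratified to make the relevant sheaves flat, and so is constructible.

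\begin{lemma}\label{product}
Let $B$ be a variety, and let $(w_\nu)_{\nu\in L}$ be a summable family of formal power series without constant term. The integral of $\prod_{p\in S}w_{\nu(p)}$ over all finite subsets $S\subset B$ with a labeling $\nu:S\to L$ equals
\[\Big(1+\sum_\nu w_\nu\Big)^{e(B)}.\]
\end{lemma}
\begin{proof}
Put $e=e(B)$. The configurations with $r_\nu$ points labeled $\nu$, and $r$ points in all, form a space of Euler characteristic $e(e-1)\cdots(e-r+1)/\prod r_\nu!$. Apply the multinomial theorem.
\end{proof}

\subsection{Cycles of Type $(a,b)$}
Let $C=\PP^1$, and for $a,b\in\Z$ put
\[\A=\Sym\big(\OO_C(a)\oplus\OO_C(b)\big),\qquad U_{a,b}=\Spec_C\A\subset X^0_{a,b}.\]
Near a point $p\in C$ we write $t$ for a uniformizer and $x,y$ for generators of the two summands. Fix three distinct points $p_0,p_1,p_2\in C$ and let $C^\circ$ be their complement. As in \S\ref{main results}, $Y_0$ is the curve $y^2=x^3$ in the fibre over $p_0$, and $Y_1,Y_2$ are the curves $y=0$ in the fibres over $p_1,p_2$.

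\begin{definition}
A cycle $\gamma=10C+Y_0+Y_1+Y_2$ with four irreducible components on a smooth projective threefold $X$ has \emph{type $(a,b)$} if
\begin{enumerate}
\item there is an \'etale map from a neighborhood of $C$ to $U_{a,b}$ which is an isomorphism on $C$, and under which the four model curves pull back to the four components of $\gamma$;
\item $Y_0\cup Y_1\cup Y_2$ is smooth away from $C$.
\end{enumerate}
\end{definition}

For such a cycle let $P^C$ be the set of stable pairs with cycle $\gamma$ whose cokernel is supported on $C$. Put $R_i=\OO_{Y_i,p_i}$.

\begin{lemma}\label{data}
A pair in $P^C$ is equivalent to the following data:
\begin{enumerate}
\item a quotient $M$, of length ten, of the local ring of $X$ at the generic point of $C$;
\item a lattice $\Lambda\subset M$, meaning a coherent $\OO_X$-submodule with generic stalk $M$, such that $1\in\Lambda_p$ for all $p\in C^\circ$;
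\item for $i=0,1,2$, a fractional ideal $J_i\supset R_i$ and an $\OO_{X,p_i}$-linear map $\varphi_i:J_i\to M/\Lambda_{p_i}$ with $\varphi_i(1)=1$.
\end{enumerate}
Moreover $\chi(F)=\chi(\Lambda)+\sum_i\dim (J_i/R_i)+\sum_i\chi(\OO_{Y_i})$.
\end{lemma}
\begin{proof}
By purity, $F$ embeds in the sum of its four generic stalks. The section identifies this sum with $M\oplus\bigoplus_i\C(Y_i)$ and itself becomes $(1,1,1,1)$. Set $\Lambda=F\cap M$. The curves $Y_i$ are disjoint, so $F/\Lambda$ is a direct sum of three sheaves. The $i$th is a subsheaf of $\C(Y_i)$ which equals $\OO_{Y_i}$ away from $p_i$; let $J_i$ be its stalk at $p_i$.

Now $F$ is the preimage of the graph of a homomorphism
\[F/\Lambda\longrightarrow M/\Lambda=\bigoplus_{p\in C}M/\Lambda_p,\]
whose components are the $\varphi_i$. The conditions in (2) and (3) say precisely that $(1,1,1,1)$ is a section of $F$. Conversely, any such data define a pair in $P^C$ in this way. The formula for $\chi(F)$ follows by additivity.
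\end{proof}

Define $Z_{a,b}$ by integrating over the set $P^C$ of the model $X^0_{a,b}$:
\[Z_{a,b}=\int_{P^C}q^{\chi(\Lambda)+\sum_i\dim(J_i/R_i)}\,de.\]

\begin{proposition}\label{local}
If $\gamma$ has type $(a,b)$, then $Z(X,\gamma)=q^{r}(1-q)^{s}Z_{a,b}$ for some $r,s\in\Z$.
\end{proposition}
\begin{proof}
Away from $C$, a pair with cycle $\gamma$ is an effective divisor on the smooth curve $Y^\circ=(Y_0\cup Y_1\cup Y_2)\setminus C$. Removing this divisor gives a constructible bijection from the set of all pairs with cycle $\gamma$ to $P^C\times\coprod_d\Sym^dY^\circ$. The second factor contributes $(1-q)^{-e(Y^\circ)}$.

The \'etale map to $U_{a,b}$ identifies the formal completions along $C$. The data of Lemma \ref{data} depend only on these completions, since $J_i/R_i$ and the image of $\varphi_i$ have finite length. Hence pulling back a pair and extending it by $\OO_{Y^\circ}$ is a bijection from the set $P^C$ of the model to that of $X$. It changes $\chi(F)$ by a constant.
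\end{proof}

\subsection{Rigid Cycles}
Call $\gamma$ \emph{rigid} if it is the only effective cycle in its homology class. In that case $Z(X,[\gamma])=Z(X,\gamma)$.

\begin{lemma}\label{rigid1}
For $a,b\geq6$, the cycle $\gamma$ on $X_{a,b}$ defined in \S\ref{main results} is rigid and has type $(a,b)$.
\end{lemma}
\begin{proof}
The statement about the type is clear. On $X^0_{a,b}$ let $D_\infty$ be the divisor at infinity and let $\Pi$ be a fibre. The divisors $x=0$ and $y=0$ have classes $D_\infty-a\Pi$ and $D_\infty-b\Pi$, and they meet exactly in $C$. So every irreducible curve $B\neq C$ satisfies $D_\infty\cdot B\geq6\,\Pi\cdot B$, while $D_\infty\cdot C=0$. The image of $\gamma$ has degree $5$ on $D_\infty$ and degree $10$ on $\Pi$.

Let $\gamma'$ be an effective cycle homologous to $\gamma$. By the above, its image in $X^0_{a,b}$ is $10C$ plus plane curves in fibres, of total degree $5$. We have $\gamma'\cdot E=1$ for each exceptional plane $E$, and curves inside $E$ meet $E$ negatively. The plane curves therefore pass through all fourteen points.

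It follows that the fibres over $p_1$ and $p_2$ each carry degree at least one, so the fibre over $p_0$ carries degree at most three. The curve in that fibre contains ten points of $Y_0$, hence equals $Y_0$ by B\'ezout's theorem. The other two curves are then the lines $Y_1$ and $Y_2$. Thus $\gamma'-\gamma$ is effective and homologous to zero, so it vanishes.
\end{proof}

\begin{lemma}\label{rigid2}
Let $X$ be a smooth projective threefold and let $m\geq2$. For every sufficiently large $a$, some composition of blow-ups of $X$ at points and smooth rational curves carries a rigid cycle of type $(a,a+m)$.
\end{lemma}
\begin{proof}
We first construct a cycle of type $(-1,m-1)$. In a smooth toric threefold, two cones $\langle u_1,u_2,v\rangle$ and $\langle u_1,u_2,v'\rangle$ with $v+v'=au_1+bu_2$ define an open subset isomorphic to $U_{a,b}$. In the blow-up of $\mathbb{A}^3$ at the origin, take
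\[u_1=e_1,\qquad u_2=e_1+e_2+e_3,\qquad v=e_2,\qquad v'=e_3 .\]
This gives $(a,b)=(-1,1)$. Blowing up the rational curve associated with $\langle u_2,v\rangle$ replaces $v$ by $v+u_2$ and raises $b$ by one. Do this $m-2$ times.

Choose an \'etale map from an open subset of $X$ to $\mathbb{A}^3$ with exactly one point over the origin. All our centres lie over the origin, so the same blow-ups can be performed on $X$. The preimage of $C$ maps isomorphically to $C$. Each model curve $Y_i$ is unibranch, so exactly one component of its preimage meets $C$; take its closure. After blowing up points away from $C$ to make these closures smooth and disjoint there, we have a cycle of type $(-1,m-1)$.

Blowing up a point of $Y_i\setminus C$ does not change the type. Blowing up a point of $C^\circ$ replaces $x,y$ by $x/t,y/t$, and so changes the type $(a,b)$ to $(a+1,b+1)$.

Now let $Y$ be the reduced support of the cycle. Choose a very ample line bundle $L$ such that $I_Y\otimes L$ is globally generated and its sections embed the complement of $Y$. A general section of $L$ cuts $Y$ transversely in a finite set $S$ of smooth points, and $I_S\otimes L$ is then globally generated. Blow up $S$, with exceptional divisor $E$. The class $L-E$ is base point free, and it has degree zero on the proper transform of $Y$. It has positive degree on every other curve, because it defines an injective map on the complement of $Y$ and is ample on $E$. So an effective cycle homologous to the proper transform of our cycle is supported on the same four curves. Each of these meets an exceptional plane which misses the other three, and this determines the multiplicities.

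We now have a rigid cycle of type $(a,a+m)$ for one value of $a$. The proper transform of a rigid cycle under the blow-up of a point is rigid, by the last step in the proof of Lemma \ref{rigid1}. Blowing up more points of $C^\circ$ therefore gives every larger value of $a$.
\end{proof}

\subsection{Torus Fixed Pairs}\label{fixed}
Grade $\A$ by
\[\deg x=2,\qquad\deg y=3 .\]
The corresponding $\C^*$-action on $X^0_{a,b}$ preserves all four curves, so only fixed pairs contribute to $Z_{a,b}$. Let $K=\C(C)$. In terms of Lemma \ref{data}, a pair is fixed exactly when $M=K[x,y]/I$ for a homogeneous ideal $I$ of colength ten, $\Lambda=\bigoplus_w\Lambda_w$ is graded, the $J_i$ are generated by homogeneous elements, and the $\varphi_i$ preserve degrees. From now on all lattices are graded. Brackets around a condition denote its indicator function.

The coordinate ring of the cusp is one-dimensional in each of the degrees $0,2,3,4,\dots$, and that of a line in each of the degrees $0,2,4,\dots$. Thus a homogeneous element of $J_i\setminus R_i$ has degree $1$ or negative degree. Let $J_i'$ be the submodule generated by these elements. The quotient $J_i/J_i'$ is generated by $1$. Let $\fa(J_i)\subset\A_{p_i}$ be its annihilator, which contains $t$.

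\begin{proposition}\label{lattices}
We have
\[Z_{a,b}=\int_{(I,\Lambda)}q^{\chi(\Lambda)}\prod_{p\in C}\omega_p(\Lambda_p)\,de,\]
where
\[
\omega_p(\Lambda_p)=
\begin{cases}
[1\in\Lambda_p], & p\in C^\circ,\\[2pt]
[t,y\in\Lambda_p]+\dfrac{q}{1-q}\,[1\in\Lambda_p], & p=p_1,p_2,\\[8pt]
\sum_{J_0}q^{\dim J_0/R_0}\,[\fa(J_0)\cdot1\subset\Lambda_p], & p=p_0 .
\end{cases}
\]
\end{proposition}
\begin{proof}
Since $M$ vanishes in degree $1$ and in negative degrees, $\varphi_i$ must kill $J_i'$. It is therefore determined by $\varphi_i(1)=1$, and it exists if and only if $\fa(J_i)\cdot1\subset\Lambda_{p_i}$. For a line, $J_i=x^{-r}R_i$ with $r\geq0$. The ideal $\fa(J_i)$ is $(t,y)$ if $r=0$, and is the unit ideal otherwise. Summing over the $J_i$ gives the formula.
\end{proof}

\section{Computation of Euler characteristics}\label{sect:3}

\subsection{Separating the Weights}
Define the \emph{weight} of a homogeneous ideal $I$ to be $\wt(I)=\sum_w w\dim_KM_w$. Let $Z_k^{(v)}$ be the contribution of the ideals of weight $v$ to $Z_{k,k}$.

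\begin{lemma}\label{twist}
For all $k,m\in\Z$ we have $Z_{k+2m,\,k+3m}=\sum_vq^{mv}Z_k^{(v)}$.
\end{lemma}
\begin{proof}
Fix $p\in C^\circ$. Passing from $(k,k)$ to $(k+2m,k+3m)$ replaces $\A_w$ by $\A_w(wm\,p)$. The map $\Lambda\mapsto\bigoplus_w\Lambda_w(wm\,p)$ is a bijection between the lattices for the two algebras. It preserves all the functions $\omega$ and raises $\chi(\Lambda)$ by $m\wt(I)$.
\end{proof}

An ideal has the same Hilbert function as its initial monomial ideal. Index the monomial ideals by the partitions $\lambda$ of $10$, so that the quotient has basis $x^iy^{l-1}$ with $0\leq i<\lambda_l$. Then
\[\wt(\lambda)=\sum_l\lambda_l(\lambda_l-1)+3\sum_l(l-1)\lambda_l .\]
Here are the weights of all $42$ partitions, in decreasing lexicographic order.
\[
\begin{array}{c|l@{\qquad}c|l}
\lambda_1&\wt(\lambda)&\lambda_1&\wt(\lambda)\\\hline
10&90&5&\mathbf{55},50,49,50,51,\mathbf{55},65\\
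9&75&4&50,51,51,50,54,54,\mathbf{55},62,75\\
8&64,65&3&54,\mathbf{55},56,63,60,64,74,90\\
7&57,56,60&2&70,71,78,91,110\\
6&54,51,52,53,60&1&135
\end{array}
\]
There are $23$ distinct weights. We will use only the weight $55$.

\begin{lemma}\label{families}
The ideals of weight $55$ are four monomial ideals and the following two families, each parametrized by $f\in K^*$.
\begin{enumerate}
\item The ideal $I_f$ generated by $y^2-fx^3$ and all monomials of degree $10$ or of degree at least $12$. The quotient has basis
\[x^i,\ x^iy\qquad(0\leq i\leq4).\]
\item The ideal $I'_f$ generated by $xy^2-fx^4$ and all monomials of degree $7$, $10$, $11$ or at least $13$. The quotient has basis
\[1,\ x,\ x^2,\ x^3,\ x^4,\ y,\ xy,\ y^2,\ y^3,\ y^4 .\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the partitions $(5,5)$ and $(3,3,2,2)$, the degrees of a basis are
\[0,2,3,4,5,6,7,8,9,11 .\]
For $(5,2,1,1,1)$ and $(4,2,2,1,1)$ they are
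\[0,2,3,4,5,6,6,8,9,12 .\]
An ideal with the first Hilbert function contains a nonzero combination of $x^3$ and $y^2$, and one with the second contains a nonzero combination of $x^4$ and $xy^2$. In either case it also contains the monomials in the statement. These elements already generate an ideal with the required Hilbert function.
\end{proof}

\subsection{The Euler Product}\label{euler}
Take $a=b=k$. In both families, $f$ is intrinsically a nonzero rational section of $\OO(3a-2b)=\OO(k)$. Let $\E\subset M$ be the vector bundle spanned locally by the basis in Lemma \ref{families}. Then
\[\chi(\Lambda)=\chi(\E)+\sum_p\ind_p\Lambda,\]
where $\ind_p\Lambda\in\Z$ is the index of $\Lambda_p$ relative to $\E_p$. We have $\chi(\E)=10+25k$ for $I_f$ and $\chi(\E)=10+22k$ for $I'_f$.

For the ideal $I_f$ put
\[w_p(f)=\int_{\Lambda_p}q^{\ind_p\Lambda}\,\omega_p(\Lambda_p)\,de\in\Z((q)).\]
This integral can be computed over the completed local ring $\C[[t]]$, in which every unit is a square. If $p\neq p_0$, then multiplying $y$ by a unit preserves $\E_p$ and $\omega_p$, so $w_p(f)$ depends only on $j=\ord_pf$. Define
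\[W(z)=\sum_{j\in\Z}w_p(t^j)z^j\quad(p\in C^\circ),\qquad V(z)=\sum_{j\in\Z}w_{p_1}(t^j)z^j .\]
Define $W'$ and $V'$ in the same way from $I'_f$. None of these series depends on $k$.

A lattice containing $1$ contains $\E_p$ and has index at least $\max(0,-j)$. When $j=0$, the only such lattice of index zero is $\E_p$. Hence
\begin{equation}\label{unit}
W,\,W'\in1+(z,q/z)\,\Z[[z,q/z]].
\end{equation}
The lattices counted by $V$ and $V'$ contain $t$, so $V,V'\in q^{-10}\Z[[z,q/z]]$.

\begin{lemma}\label{cusp}
There is a nonzero $\delta\in\Z((q))$, independent of $f$ and $k$, such that
\[\int_{c\in\C^*}w_{p_0}(cf)\,de=\begin{cases}\delta,&\ord_{p_0}f=0,\\0,&\text{otherwise.}\end{cases}\]
The same holds for the family $I'_f$, with a series $\delta'$ which we allow to be zero.
\end{lemma}
\begin{proof}
The ideals $\fa(J_0)$ contain $t$. They are therefore preserved when $y$ is multiplied by an element of $1+t\C[[t]]$, and when $t$ is multiplied by a nonzero constant. The first operation shows that $w_{p_0}(f)$ depends only on the leading term $ct^j$ of $f$. The second shows that it is independent of $c$ if $j\neq0$, and then the integral vanishes because $e(\C^*)=0$. This applies to both families.

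It remains to show that $\delta\neq0$. Let $f=c$ be constant. A lattice on which $\omega_{p_0}$ is nonzero contains $t\E_{p_0}$, which has index $-10$. So $w_{p_0}(c)\in q^{-10}\Z[[q]]$, and only $\Lambda_{p_0}=t\E_{p_0}$ with $J_0=R_0$ can contribute to the coefficient of $q^{-10}$. Since $\fa(R_0)=(t,y^2-x^3)$, it does so exactly when $c=1$. Thus $\delta=q^{-10}+O(q^{-9})$.
\end{proof}

\begin{proposition}\label{formula}
Let $[z^k]$ denote the coefficient of $z^k$. Then
\[Z_k^{(55)}=\delta\,q^{10+25k}\,[z^k]\frac{V^2}{W}+\delta'\,q^{10+22k}\,[z^k]\frac{V'^{\,2}}{W'}+\sum_\lambda c_\lambda\,q^{kd_\lambda}.\]
The last sum runs over the four monomial ideals of weight $55$, and $c_\lambda\in\Z((q))$ and $d_\lambda\in\Z$ do not depend on $k$.
\end{proposition}
\begin{proof}
Apply Proposition \ref{lattices}, and consider first the ideals $I_f$. Send $(f,\Lambda)$ to the finitely supported function
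\[p\longmapsto(\ord_pf,\ \ind_p\Lambda)\]
on $C$. The only global constraint on this function is $\sum_p\ord_pf=k$. Indeed, every divisor of degree $k$ on $\PP^1$ is the divisor of a rational section of $\OO(k)$, unique up to $\C^*$, and for fixed $f$ the local lattices can be chosen independently.

Integrate first over the local lattices and then over $\C^*$. Only the factor at $p_0$ varies along $\C^*$. By Lemma \ref{cusp}, it forces $\ord_{p_0}f=0$ and contributes $\delta$. Record $\sum_p\ord_pf$ by the exponent of $z$. The points $p_1$ and $p_2$ then contribute $V^2$, and by Lemma \ref{product} the points of $C^\circ$ contribute $W^{e(C^\circ)}=W^{-1}$. This gives the first term, and the second is obtained in the same way.

For a monomial ideal, the bundle spanned by the monomial basis has Euler characteristic $10+kd_\lambda$ for some integer $d_\lambda$. The local factors do not depend on $k$, so Lemma \ref{product} gives the last term.
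\end{proof}

\subsection{Irrationality}\label{irrationality}
Let $\Omega$ be an algebraic closure of $\Q((q))$, with the $q$-adic absolute value. Call an element of $\Omega$ \emph{monomial} if some positive power of it lies in $q^{\Z}$. Put
\[\Sigma=\{-6,-4,0,4,5,6,8,10,12\},\qquad D(z)=\prod_{s\in\Sigma}(z-q^s).\]
The following facts are proved in Section \ref{sect:4}.

\begin{proposition}\label{factors}\leavevmode
\begin{enumerate}
\item The series $W,V,W',V'$ lie in $\Q(q)(z)$, and their poles in $\Omega^*$ are monomial. The zeros of $W'$ in $\Omega^*$ are also monomial.
\item There is a polynomial $G\in\Q(q)[z]$ of degree four such that
\[W=\frac{z^3\,G(z)}{(1-q^5)^2D(z)}.\]
\item If $z_0$ is a root of $G$, then no positive power of $z_0$ lies in $\Q(q)$, and $V(z_0)\neq0$.
\end{enumerate}
\end{proposition}

We also use the Skolem--Mahler--Lech theorem \cite{Lech}. Let $u_k=\sum_ic_i(k)\mu_i^k$ be a finite sum, with nonzero $\mu_i$ and polynomials $c_i$ over a field of characteristic zero. If $u_k=0$ for infinitely many $k\geq0$, then $u_k$ vanishes on an infinite arithmetic progression.

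\begin{theorem}\label{main}
For all sufficiently large $k$ we have $Z_k^{(55)}\notin\Q(q)$.
\end{theorem}
\begin{proof}
By \eqref{unit}, $|W(z)|=1$ throughout the annulus $|q|<|z|<1$. On this annulus $|D(z)|$ is a constant multiple of $|z|^6$, so $|G(z)|$ is a constant multiple of $|z|^3$. Hence exactly three roots of $G$, counted with multiplicity, satisfy $|z|\leq|q|$. The fourth root $z_0$ is simple and satisfies $|z_0|\geq1$. By Proposition \ref{factors}, $z_0$ is a simple pole of $V^2/W$.

Expand $V^2/W$ and $V'^{\,2}/W'$ in partial fractions. The coefficients in Proposition \ref{formula} are those of their Laurent expansions on the annulus, so for large $k$ only the poles with $|z|\geq1$ contribute. All of these other than $z_0$ are monomial. Thus, for large $k$,
\[Z_k^{(55)}=c\,\mu^k+\sum_ic_i(k)\,\mu_i^k,\qquad\mu=q^{25}/z_0,\]
where $c\neq0$, the $c_i$ are polynomials over $\Omega$, and the $\mu_i$ are monomial.

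Since $z_0\notin\Q(q)$, there is an automorphism $g$ of $\Omega$ over $\Q(q)$ which moves $z_0$. It sends $z_0$ to one of the other three roots, so $|g\mu|\neq|\mu|$. The sequence
\[u_k=Z_k^{(55)}-gZ_k^{(55)}\]
is an exponential polynomial with bases $\mu$, $g\mu$, $\mu_i$ and $g\mu_i$. For each $r\geq1$, the power $\mu^r$ differs from the $r$th power of every other base: for $g\mu$ by absolute value, and for the others because they are monomial and $\mu$ is not. By linear independence of exponential polynomials with distinct bases, $u_k$ vanishes on no infinite arithmetic progression. So $u_k\neq0$ for all large $k$, and then $Z_k^{(55)}\notin\Q(q)$.
\end{proof}

\begin{corollary}\label{cor}
For all sufficiently large $k$, the series $Z_{k+2m,\,k+3m}$ is rational for at most $22$ integers $m$.
\end{corollary}
\begin{proof}
Suppose that it is rational for $23$ distinct integers $m_i$. These series have integer coefficients, so they lie in $\Q(q)$. Let $v_j$ be the $23$ distinct weights. The matrix $(q^{m_iv_j})$ is invertible over $\Q(q)$, since by the rearrangement inequality its determinant has a unique term of highest degree. Lemma \ref{twist} then puts every $Z_k^{(v_j)}$ in $\Q(q)$, contrary to Theorem \ref{main}.
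\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $k_0\geq6$ large enough for Corollary \ref{cor}, and apply Lemma \ref{rigid1} and Proposition \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k$ be large. For each of the $23$ integers $m=2,\dots,24$, Lemma \ref{rigid2} provides a blow-up of $X$ with a rigid cycle of type $(k+2m,k+3m)$. By Proposition \ref{local} and Corollary \ref{cor}, at least one of the resulting series is not rational.
\end{proof}

\begin{remark}
For a cycle of type $(k+2m,k+3m)$ we have $K_X\cdot C=2k+5m-2$. For fixed $k$ this vanishes for at most one $m$. So the argument separating the weights is not available on Calabi--Yau threefolds, in agreement with Toda's theorem.
\end{remark}

\section{Computations}\label{sect:4}
In this section we prove Proposition \ref{factors}. We work over $\OO=\C[[t]]$ with $f=t^j$, and we put $Q=q^5$. Multiplying a lattice by $t^{-1}$ raises its index by $10$. Therefore
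\begin{equation}\label{VS}
V=\frac{W}{1-q}+Q^{-2}S,\qquad V'=\frac{W'}{1-q}+Q^{-2}S',
\end{equation}
where $S$ and $S'$ are the parts of $W$ and $W'$ contributed by the lattices which contain $t^{-1}y$ but not $t^{-1}$.

\subsection{Invariants of $SL_2$}\label{SL2}
Let $\psi_\ell$ be the character of the $\ell$th symmetric power of the standard representation of $SU(2)$. Put $\psi=\psi_1$ and $\psi_{-1}=0$, and let $\langle\cdot\rangle$ be the Haar average. We have $\sum_\ell\psi_\ell u^\ell=(1-u\psi+u^2)^{-1}$. The Clebsch--Gordan rule gives
\begin{equation}\label{CG}
\sum_{\ell\geq0} Q^\ell\psi_\ell^2=\frac{1+Q}{(1-Q)\Delta},\qquad
\sum_{\ell\geq0} Q^\ell\psi_\ell\psi_{\ell-1}=\frac{Q\psi}{(1-Q)\Delta},
\end{equation}
where $\Delta=(1+Q)^2-Q\psi^2$. Define
\[H_n(t_1,\dots,t_n)=\Big\langle\prod_{i=1}^n\frac1{1-t_i\psi+t_i^2}\Big\rangle .\]

\begin{lemma}\label{Hn}
Let $n\geq2$ and $u_i=t_i+t_i^{-1}$. Then
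\begin{equation}\label{divided}
H_n=\frac1{t_1\cdots t_n}\sum_{i=1}^n\frac{t_i-1}{\prod_{l\neq i}(u_l-u_i)},
\end{equation}
and $H_n\prod_{i<l}(1-t_it_l)$ is a polynomial.
\end{lemma}
\begin{proof}
Write $1-t_i\psi+t_i^2=t_i(u_i-\psi)$ and expand in partial fractions in $\psi$. Formula \eqref{divided} follows from $\langle(u_i-\psi)^{-1}\rangle=t_i$ and $\sum_i\prod_{l\neq i}(u_l-u_i)^{-1}=0$.

We have $t_it_l(u_l-u_i)=(t_i-t_l)(1-t_it_l)$. The function $H_n$ has no pole along $t_i=0$ because it is a power series. It has none along $t_i=t_l$ because it is symmetric and such a pole would be simple.
\end{proof}

\subsection{The Series $W$ and $V$}\label{WV}
For $I_f$, every nonzero graded piece of $M$ is a line. A lattice is therefore spanned by elements $t^{-a_i}x^i$ and $t^{-b_i}x^iy$ with $0\leq i\leq4$, and its index is $\sum(a_i+b_i)$. It is stable under $x$ and $y$ if and only if
\begin{equation}\label{ineq}
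a_i\leq a_{i+1},\quad b_i\leq b_{i+1},\quad a_i\leq b_i,\quad b_0\leq a_3+j,\quad b_1\leq a_4+j .
\end{equation}
The series $W$ counts the solutions with $a_0\geq0$, and $S$ counts those with $a_0=0<b_0$.

Put $\zeta^2=z/q$, and from now on set
\[(t_1,\dots,t_7)=\big(q^3/\zeta,\ q^2/\zeta,\ q/\zeta,\ q\zeta,\ \zeta,\ Q^{1/2},\ -Q^{1/2}\big).\]
All the series below converge for $|q|^2<|z|<|q|$, where $|t_i|<1$. Abbreviate $H_7=H_7(t_1,\dots,t_7)$ and $H_6=H_6(t_1,\dots,t_5,t_7)$.

\begin{lemma}\label{WS}
We have
\[W=\frac{H_7}{(1-Q)^2},\qquad S=\frac{t_4t_6}{1-Q}\big((1+Q)H_7-H_6\big).\]
\end{lemma}
\begin{proof}
Write $(r,s)\prec(r',s')$ if $r\leq r'\leq s\leq s'$. The inequalities \eqref{ineq} are equivalent to the two chains
\begin{gather*}
(a_0,b_1)\prec(a_1,b_2)\prec(a_2,b_3)\prec(a_3,b_4),\\
(a_0,b_1)\prec(b_0,a_4+j)\prec(a_3+j,b_4+j).
\end{gather*}
Fix $(r,s)$ and the increment $\kappa=r'+s'-r-s$. Then the possible steps $(r,s)\prec(r',s')$ correspond bijectively to the constituents $\psi_{s'-r'}$ of $\psi_{s-r}\psi_\kappa$.

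Let $\kappa_1,\kappa_2,\kappa_3$ be the increments of the first chain and $\kappa_4,\kappa_5$ those of the second, and put $\ell=b_1-a_0$. Then
\begin{align*}
2j&=\kappa_4+\kappa_5-\kappa_1-\kappa_2-\kappa_3,\\
\sum(a_i+b_i)&=10a_0+5\ell+3\kappa_1+2\kappa_2+\kappa_3+\kappa_4-j .
\end{align*}
So a solution contributes $Q^{2a_0+\ell}\prod_{i\leq5}t_i^{\kappa_i}$. Since $j$ is free, the only condition linking the ends of the two chains is that they have the same difference $s-r$. The number of solutions with given $a_0$, $\ell$ and $\kappa_i$ is therefore $\langle\psi_\ell^2\prod_{i\leq5}\psi_{\kappa_i}\rangle$. Summing with \eqref{CG}, and using $\Delta=\prod_{i=6,7}(1-t_i\psi+t_i^2)$, gives the formula for $W$.

The condition $b_0>a_0$ excludes the constituent $\psi_{\ell+\kappa_4}$ from the first step of the second chain. It replaces $\psi_\ell\psi_{\kappa_4}$ by $\psi_\ell\psi_{\kappa_4}-\psi_{\ell+\kappa_4}=\psi_{\ell-1}\psi_{\kappa_4-1}$. By \eqref{CG} again,
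\[S=\frac{Qt_4}{1-Q}\Big\langle\psi\prod_{i=1}^7\frac1{1-t_i\psi+t_i^2}\Big\rangle .\]
Now substitute $Q\psi=t_6\big((1+Q)-(1-t_6\psi+t_6^2)\big)$.
\end{proof}

The factors $1-t_it_l$ which depend on $z$ have product
\[(1-t_1t_2)(1-t_1t_3)(1-t_2t_3)(1-t_4t_5)\prod_{i=1}^5(1-Qt_i^2).\]
Up to a sign and powers of $q$ and $z$, this is $D(z)$. By Lemmas \ref{Hn} and \ref{WS} and equation \eqref{VS}, both $DW$ and $DV$ lie in $\Q(q)[z,z^{-1}]$. This proves Proposition \ref{factors}(1) for $W$ and $V$.

Let $\zeta$ tend to $0$ or $\infty$, and put $R=\max(|\zeta|,|\zeta|^{-1})$. Then $u_1,\dots,u_5$ grow like $R$ with distinct leading coefficients, while $u_6$ and $u_7$ are constant. Each term of the sum in \eqref{divided} is thus $O(R^{-5})$. Since $t_1\cdots t_7$ is a constant multiple of $\zeta^{-1}$, we get $H_7=O(z^3)$ at $z=0$ and $H_7=O(z^{-2})$ at $z=\infty$. Therefore
\begin{equation}\label{G}
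H_7=\frac{z^3G(z)}{D(z)}\qquad\text{with }G\in\Q(q)[z],\quad\deg G\leq4 .
\end{equation}

\subsection{The Zeros of $W$}
We study $G$ near $q=1$. Embed $\Q(q^{1/2})$ in $\Q((h))$ by $q^{1/2}=\exp(-h/2)$, and put $z=1-h\sigma$ for an indeterminate $\sigma$. Taking $\zeta=1+O(h)$, we have $t_i=1-h\tau_i+O(h^2)$ for $i\leq6$, where
\[(\tau_1,\dots,\tau_6)=\tfrac12\,(7-\sigma,\ 5-\sigma,\ 3-\sigma,\ \sigma+1,\ \sigma-1,\ 5).\]
Thus $u_i=2+h^2\tau_i^2+O(h^3)$ for $i\leq6$, while $u_7=-2+O(h)$. Formula \eqref{divided} gives
\begin{equation}\label{limit}
h^9H_7=\tfrac14\rho_6+O(h),\qquad h^7H_6=\tfrac14\rho_5+O(h),
\end{equation}
where
\[\rho_n(\sigma)=-\sum_{i=1}^n\frac{\tau_i}{\prod_{l\leq n,\ l\neq i}(\tau_l^2-\tau_i^2)} .\]
As a function of $\tau_1,\dots,\tau_n$, the sum $\rho_n$ is symmetric, so its only poles are along the hyperplanes $\tau_i+\tau_r=0$. Its leading term along such a hyperplane is
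\begin{equation}\label{residue}
\frac1{\tau_i+\tau_r}\prod_{l\leq n,\ l\neq i,r}\frac1{\tau_l^2-\tau_i^2}.
\end{equation}

\begin{lemma}\label{quartic}
We have $G(1-h\sigma)=\frac1{24}\Phi(\sigma)+O(h)$, where
\[\Phi(\sigma)=3\sigma^4-70\sigma^3+272\sigma^2+3360\sigma-19200 .\]
The polynomial $\Phi$ has no rational root.
\end{lemma}
\begin{proof}
We have $D(1-h\sigma)=-h^9\prod_{s\in\Sigma}(\sigma-s)+O(h^{10})$. By \eqref{G} and \eqref{limit}, the asserted expansion holds with
\[\Phi=-6\rho_6\prod_{s\in\Sigma}(\sigma-s),\]
and this is a polynomial of degree at most four. It is determined by five residues of $\rho_6$, which we read off from \eqref{residue}:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\sigma&-4&0&4&5&6\\\hline
(i,r)&(5,6)&(4,5)&(2,3)&(1,3)&(1,2)\\
\operatorname{Res}\rho_6&-\frac1{4032}&\frac1{864}&-\frac1{144}&\frac1{126}&-\frac1{864}\\
\Phi(\sigma)&-23040&-19200&-5120&-2475&-480
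\end{array}
\]
The stated quartic takes these five values.

Modulo $7$ we have $\Phi\equiv3\sigma^4+6\sigma^2+1$, which takes the values $1,3,4,3$ when $\sigma^2=0,1,2,4$. Its leading coefficient is prime to $7$, so $\Phi$ has no rational root.
\end{proof}

\begin{proof}[Proof of Proposition \ref{factors}(2) and (3)]
Lemma \ref{quartic} shows that $\deg G=4$. Together with \eqref{G} and Lemma \ref{WS}, this proves (2).

The assertions in (3) are algebraic over $\Q(q)$, so we may check them in an algebraic closure of $\Q((h))$. The polynomial $G(1-h\sigma)$ has coefficients in $\Q[[h]]$, and its leading coefficient is a unit. Every root of $G$ therefore has the form
\[z_0=1-h\sigma_0+(\text{terms of higher order in }h),\qquad\Phi(\sigma_0)=0 .\]
Here $\sigma_0\notin\Q$. For $r\geq1$ the coefficient of $h$ in $z_0^r$ is $-r\sigma_0$, so $z_0^r\notin\Q(q)$.

Suppose that $V(z_0)=0$. Since also $W(z_0)=0$, equation \eqref{VS} and Lemma \ref{WS} show that $H_6$ vanishes at $z_0$. Each difference $\tau_l^2-\tau_i^2$ has only rational roots, so the expansion \eqref{limit} can be specialized at $z_0$. It gives $\rho_5(\sigma_0)=0$.

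On the other hand, $\rho_5$ has at most simple poles at $\sigma=0,4,5,6$ and no other poles. It is nonzero, since its residue at $0$ is $1/144$. For $i,l\leq5$ distinct, $\tau_l^2-\tau_i^2$ has degree exactly one in $\sigma$, so $\rho_5=O(\sigma^{-3})$ at infinity. Hence $\sigma(\sigma-4)(\sigma-5)(\sigma-6)\rho_5$ is a nonzero polynomial over $\Q$ of degree at most one. It cannot vanish at $\sigma_0\notin\Q$, a contradiction.
\end{proof}

\subsection{The Series $W'$ and $V'$}
It remains to prove Proposition \ref{factors}(1) for the family $I'_f$. Here $M_6$ has basis $x^3,y^2$, and the other nonzero graded pieces are lines. For $w\neq6$, let $\Lambda_w$ be generated by $t^{-n_w}$ times the basis monomial of degree $w$. The conditions for stability under $x$ and $y$ which do not involve $\Lambda_6$ are
\[n_0\leq n_2\leq n_4,\qquad n_0\leq n_3,\qquad\max(n_2,n_3)\leq n_5\leq n_8+j,\qquad n_9\leq n_{12}.\]
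The lattice $\Lambda_6$ must contain $t^{-n_4}x^3$ and $t^{-n_3}y^2$. So it has a basis
\[t^{-n_4-i}x^3,\qquad t^{-n_3-r}y^2+\xi\,t^{-n_4-i}x^3\]
for unique $i,r\geq0$ and $\xi\in t^{-r}\OO/\OO$. The condition $y\Lambda_6\subset\Lambda_9$ says that $n_9\geq n_3+r$. With $l=n_8-n_4-i$ and $c=n_8+j-n_3\geq0$, the condition $x\Lambda_6\subset\Lambda_8$ says that
\[l\geq0\qquad\text{and}\qquad t^{c-r}+\xi t^l\in\OO .\]
The set of such $\xi$ is empty if both $r$ and $l$ exceed $c$. Otherwise it is an affine space, and so has Euler characteristic one.

The index of $\Lambda$ is
\[n_0+n_2+2n_3+2n_4+n_5+i+r+n_8+n_9+n_{12},\]
and $j=c+n_3-n_8$. Put $\alpha=q^4/z$. Summing the geometric series over $n_{12},n_9,r,l,i$ and $n_4$ gives
\[W'=\frac{1-\alpha}{\prod_{s=1}^3(1-q^s)(1-q^s/z)}\sum q^{n_0+n_5}\alpha^{n_2}(q^4z)^{n_3}z^c\,(1+\alpha+\dots+\alpha^c),\]
where the sum is over $0\leq n_0\leq\min(n_2,n_3)$ and $\max(n_2,n_3)\leq n_5\leq n_3+c$.

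Put $n''=n_3+c$, and write the terms of the last factor as $\alpha^{n'-n_3}$ with $n_3\leq n'\leq n''$. The sum becomes
\[\sum q^{n_0+n_5}\alpha^{n_2+n'}z^{n_3+n''},\]
taken over the arrays
\[\begin{pmatrix}n_0&n_2\\n_3&n_5\\n'&n''\end{pmatrix}\]
of nonnegative integers which weakly increase along rows and columns. These are reverse plane partitions, and the variable attached to an entry depends only on its diagonal. For such weights, Gansner's formula \cite{Gansner} states that the generating series is $\prod_\square(1-w_\square)^{-1}$, where $w_\square$ is the product of the variables in the hook of the cell $\square$. The six products are $z,\,qz,\,q^4,\,q^5,\,q^5,\,q^9/z$. Hence
\[W'=\frac{1-q^4/z}{(1-q^4)(1-q^5)^2(1-z)(1-qz)(1-q^9/z)\prod_{s=1}^3(1-q^s)(1-q^s/z)},\]
and all its zeros and poles in $\Omega^*$ are monomial.

The series $S'$ is obtained by restricting the same sum to $n_0=0$ and $n_3\geq1$. The restricted sum runs over the lattice points of a rational polyhedron, so it is a rational function whose denominator is a product of factors $1-q^rz^s$. By \eqref{VS}, $V'$ is rational and its poles in $\Omega^*$ are monomial. This completes the proof of Proposition \ref{factors}.\qed

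\end{document}
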